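\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title{Layered colorings and smaller exponents in\\ generalized Erd\H{o}s--Rogers problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(F\) be a nonempty \(r\)-graph, and let \(G\) be a \(k\)-tightly connected
\(r\)-graph with no homomorphism to \(F\). Dai and Lin bounded the
Erd\H{o}s--Rogers function \(f_{F,G}(n)\) by a power of \(\log n\) whose
exponent always exceeds \(1\). We prove a bound whose exponent is never
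larger, and is \(O_d(1/k)\) when \(F\) has at most \(k+d\) vertices. The order
\(1/k\) is best possible. In particular, every tightly connected
non-\(r\)-partite \(r\)-graph \(G\) satisfies
\[
        r(G,K_n^r)\ge 2^{\Omega\left(n^{(1-1/e)r-2}\right)},
\]
and \(r(G,K_n^4)\ge2^{\Omega(n^{5/4})}\) when \(r=4\). The best previous
exponent of \(n\) for this class was \((r-1)/r\), and no exponent above
\(r-2\) is possible. The construction colors each \(k\)-set in layers, by
interpolating random values placed on its subsets.
\end{abstract}

\section{Introduction}

For \(r\)-uniform hypergraphs (\(r\)-graphs) \(F\) and \(G\), the generalized
Erd\H{o}s--Rogers function \(f_{F,G}(n)\) is the minimum, over all \(G\)-free
\(r\)-graphs on \(n\) vertices, of the largest size of a vertex set spanning
no copy of \(F\). When \(F\) is a single edge \(K_r^r\), these sets are the
independent sets, so estimating \(f_{F,G}\) amounts to estimating the Ramsey
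number \(r(G,K_n^r)\).

For graphs, the problem goes back to Erd\H{o}s and Rogers~\cite{ER}, and the
function is polynomial in \(n\). For example, the work of Morris,
Sahasrabudhe and Verstra\"ete~\cite{MSV} settles the order of
\(f_{K_s,K_{s+1}}(n)\) as \(\sqrt{n\log n}\). For hypergraphs, where the study
was begun by Dudek and Mubayi~\cite{DM}, it can be much smaller.
Hajebi~\cite{Hajebi} recently showed that for \(r\ge3\) it is polynomial only
if \(G\) lies in an iterated blowup of \(F\), as conjectured by He and
Nie~\cite{HN}; see also~\cite{CHNP,GHL}. We study a class of pairs for which
it is at most polylogarithmic.

An \(r\)-graph is \emph{\(k\)-tightly connected} if any two of its edges are
joined by a sequence of edges in which consecutive members share at least
\(k\) vertices. For \(k=r-1\) we say \emph{tightly connected}. The maximal
\(k\)-tightly connected subgraphs without isolated vertices are the
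\emph{\(k\)-tight components}. We write \(G\to F\) if some map
\(V(G)\to V(F)\) sends every edge onto an edge, and \(G\not\to F\) otherwise.
The \emph{\(j\)-shadow} \(\partial_jF\) is the family of \(j\)-sets that lie
in an edge of \(F\). For \(j\ge2\), put
\[
        \beta_F^{(j)}=\max_{\emptyset\ne P\subseteq\partial_jF}
        \frac{e(P)}{v(P)-1},
\]
where \(v(P)\) counts the vertices covered by \(P\).

Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFG} proved
that \(r(G,K_n^r)\ge2^{\Omega(n^{2/r})}\) whenever \(G\) is \(2\)-tightly
connected and not \(r\)-partite. He and Nie~\cite{HN} obtained polylogarithmic
bounds for general \(F\). Their conjecture on the exponent was proved, and
extended to all \(k\), by Dai and Lin.

\begin{theorem}[Dai and Lin~\cite{DL}]\label{thm:DL}
Let \(2\le k<r\). If \(F\) is a nonempty \(r\)-graph and \(G\not\to F\) is a
\(k\)-tightly connected \(r\)-graph, then
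\(f_{F,G}(n)=O_F\bigl((\log n)^{\beta_F^{(k)}}\bigr)\).
\end{theorem}

Since \(\beta_F^{(k)}\ge\binom rk/(r-1)>1\), the resulting Ramsey bounds are
subexponential, however large \(k\) is. Bai, Hu, Liu and Wang~\cite{BHLW}
proved \(r(G,K_n^r)\ge2^{\Omega(n^{k-2}\log n)}\) for \(k\ge3\) and
\(k\)-tightly connected non-\(r\)-partite \(G\), under the further hypothesis
that the edges through each vertex form a \((k-1)\)-tightly connected
subgraph. That hypothesis fails for basic examples, such as a long tight path
whose first and last vertices are identified.

We improve Theorem~\ref{thm:DL} without any further hypothesis. The new
exponent is given by linear programs that involve all of the shadows
\(\partial_2F,\dots,\partial_kF\).

A \emph{splitting} of \(F\) is a partition of its edges into nonempty
subgraphs \(F_1,\dots,F_m\) with pairwise disjoint \(k\)-shadows. For
\(U\subseteq V(F)\), let \(e_{i,j}(U)\) be the number of members of
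\(\partial_jF_i\) contained in \(U\). A vector
\(\lambda=(\lambda_2,\dots,\lambda_k)\) of nonnegative reals, with sum
\(|\lambda|\), is \emph{admissible} for the splitting if
\begin{equation}\label{eq:adm}
        |\lambda|+\sum_{i\in I}\sum_{h=j_i+1}^{k}
        \lambda_h\left(\frac{e_{i,h}(U)}{\binom kh}-1\right)\le |U|-1
\end{equation}
for all \(U\subseteq V(F)\), all nonempty \(I\subseteq[m]\), and all choices
of \(j_i\in[k]\) with \(e_{i,j_i}(U)>0\) for each \(i\in I\). For the trivial
splitting \(m=1\) we write \(e_j=e_{1,j}\), and the condition becomes
\begin{equation}\label{eq:adm1}
        \sum_{h=2}^{j}\lambda_h+\sum_{h=j+1}^{k}\lambda_h\frac{e_h(U)}{\binom kh}
        \le|U|-1
        \qquad\text{whenever }j\in[k]\text{ and }e_j(U)>0.
\end{equation}
Define
\[
        \theta_F^{(k)}=\frac1{\max|\lambda|},
\]
where the maximum is over all splittings and all admissible vectors. Taking
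\(U\in\partial_kF\) in \eqref{eq:adm} shows that \(|\lambda|\le k-1\), so the
maximum exists. It is positive by Corollary~\ref{cor:explicit} below.

\begin{theorem}\label{thm:main}
Let \(2\le k<r\), and let \(F\) be a nonempty \(r\)-graph. There is
\(C=C(F,k)\) such that, for all sufficiently large \(n\), some \(n\)-vertex
\(r\)-graph \(H\) has the following properties:
\begin{enumerate}
\item[(i)] every \(k\)-tightly connected subgraph of \(H\) has a homomorphism to \(F\);
\item[(ii)] every set of at least \(C(\log n)^{\theta_F^{(k)}}\) vertices spans a copy of \(F\).
\end{enumerate}
Consequently, every \(k\)-tightly connected \(r\)-graph \(G\not\to F\) satisfies
\[
        f_{F,G}(n)\le C(\log n)^{\theta_F^{(k)}}.
\]
\end{theorem}

To state explicit bounds, let \(\comp(P)\) be the number of \(k\)-tight
components of \(F\) whose \(k\)-shadows meet \(P\subseteq\partial_kF\). For
\(s>k\), put
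\[
        \Lambda(s,k)=\max\left\{\sum_{h=2}^k\lambda_h:\
        0\le\lambda_h\le1,\ \
        \sum_{h=2}^k\lambda_h\frac{\binom sh}{\binom kh}\le s-1\right\}.
\]
Also put \(\eta_1=1-1/e\) and \(\eta_d=1-d^{-1/(d-1)}\) for \(d\ge2\).

\begin{corollary}\label{cor:explicit}
The exponent in Theorem~\ref{thm:main} satisfies
\begin{enumerate}
\item[(a)] \(\displaystyle\theta_F^{(k)}\le
\max\Bigl\{\beta_F^{(j)}\Big/\binom kj,\ \frac1{j-1}\Bigr\}\) for every \(2\le j\le k\);
\item[(b)] \(\displaystyle\theta_F^{(k)}\le
\max_{\emptyset\ne P\subseteq\partial_kF}\frac{e(P)-\comp(P)+1}{v(P)-1}\);
\item[(c)] \(\theta_F^{(k)}\le1/\Lambda(v(F),k)\).
\end{enumerate}
Moreover, for \(s=k+d\) with \(d\ge1\),
\begin{equation}\label{eq:Lambda}
        \Lambda(s,k)\ge\min\Bigl\{1,\frac{k(k-1)}s\Bigr\}
        \qquad\text{and}\qquad
        \Lambda(s,k)\ge\eta_d(k+1)-2.
\end{equation}
\end{corollary}

\begin{remark}\label{rem:compare}
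Applying Theorem~\ref{thm:DL} at every level gives the exponent
\(\min_{2\le j\le k}\beta_F^{(j)}\), as noted in~\cite{DL}. By (a),
\(\theta_F^{(k)}\) is never larger, and it is strictly smaller than
\(\beta_F^{(j)}\) for every \(j<k\). Dai and Lin asked when \(\beta_F^{(k)}\)
is the true exponent. By (b), this can happen only if some \(P\) attaining
\(\beta_F^{(k)}\) lies in the shadow of a single component. This gives
improvements already for \(r=3\). For the Fano plane, (b) gives \(5/2\) in
place of \(7/2\).
\end{remark}

Taking \(F\) to be one edge gives the following Ramsey bound. It improves the
exponents of~\cite{CFG,DL} for all \(3\le k<r\).

\begin{corollary}\label{cor:ramsey}
Let \(2\le k<r\). Every \(k\)-tightly connected non-\(r\)-partite \(r\)-graph
\(G\) satisfies
\[
        r(G,K_n^r)\ge2^{\Omega\left(n^{\Lambda(r,k)}\right)}.
\]
\end{corollary}

For \(r\ge k(k-1)\) the exponent is \(k(k-1)/r\), in place of \(2/r\). For
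tightly connected \(G\), the exponents of \(n\) compare as follows. The last
row comes from Theorem~\ref{thm:lower} below.
\[
\begin{array}{l|cccc}
 & r=4 & r=5 & r=6 & \text{general }r\\ \hline
\text{Dai and Lin} & 3/4 & 4/5 & 5/6 & (r-1)/r\\
\text{Corollary~\ref{cor:ramsey}} & 5/4 & 29/15 & 5/2 & \ge(1-1/e)r-2\\
\text{upper limit for the class} & 2 & 3 & 4 & r-2
\end{array}
\]
For \(r=4\) this also improves the bound \(2^{\Omega(n\log n)}\)
of~\cite{BHLW} for a tight cycle of length \(\ell\ge9\), \(4\nmid\ell\), with
one edge removed.

\begin{proof}[Proof of Corollaries~\ref{cor:explicit} and~\ref{cor:ramsey}]
For (a), use the trivial splitting. Let \(\lambda_j\) be the reciprocal of the
stated bound, and let the other coordinates be zero. The left side of
\eqref{eq:adm1} is then either \(\lambda_je_j(U)/\binom kj\), or \(\lambda_j\)
with \(|U|\ge j\). In the first case it is at most
\(e_j(U)/\beta_F^{(j)}\le|U|-1\), and in the second at most \(j-1\le|U|-1\).

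For (b), split \(F\) into its \(k\)-tight components. Let \(\lambda_k\) be the
reciprocal of the stated bound, and let the other coordinates be zero. Let
\(P\) consist of the members of \(\partial_kF\) inside \(U\). If \(P\) is
empty, then every \(j_i\) is less than \(k\), and the left side of
\eqref{eq:adm} is \(\lambda_k(1-|I|)\le0\). Otherwise it is at most
\[
        \lambda_k\Bigl(1+\sum_{i=1}^m\max\{e_{i,k}(U)-1,0\}\Bigr)
        =\lambda_k\bigl(e(P)-\comp(P)+1\bigr)\le|U|-1.
\]

For (c), let \(s=v(F)\), and let \(\lambda\) attain \(\Lambda(s,k)\). We check
\eqref{eq:adm1}. Write \(u=|U|\), so that \(j\le u\) and
\(e_h(U)\le\binom uh\). If \(u\le k\), the left side is at most
\(\lambda_2+\dots+\lambda_u\le u-1\). If \(u>k\), it is at most
\[
        \sum_{h=2}^k\lambda_h\frac{\binom uh}{\binom kh}
        \le\frac{u-1}{s-1}\sum_{h=2}^k\lambda_h\frac{\binom sh}{\binom kh}\le u-1,
\]
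because \(\binom uh/(u-1)\) increases with \(u\) for \(u\ge h\ge2\).

The first inequality in \eqref{eq:Lambda} follows by using only \(\lambda_2\).
For the second, let \(K=k+1\), \(x=\eta_dK\) and \(g(y)=(1-y/K)^{-d}\). We may
assume \(x>2\). The function \(g\) is increasing and at least \(1\) on
\([0,K)\), and the choice of \(\eta_d\) gives \(\int_0^xg=K\). Also
\[
        \frac{\binom sh}{\binom kh}=\prod_{i=1}^d\frac{k+i}{k+i-h}\le g(h).
\]
Let \(\lambda_h\) be the length of \([h,h+1]\cap[2,x]\). Then
\(\sum_h\lambda_h=x-2\) and
\(\sum_h\lambda_hg(h)\le\int_2^xg\le K-2\le s-1\), as required.

Finally, \(G\) is non-\(r\)-partite exactly when \(G\not\to K_r^r\). Apply
Theorem~\ref{thm:main} and (c) with \(F=K_r^r\) on
\(\lfloor\exp(cn^{\Lambda(r,k)})\rfloor\) vertices. For small \(c>0\) and
large \(n\), this gives a \(G\)-free \(r\)-graph with no independent set of
size \(n\).
\end{proof}

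The next result limits any further improvement. For \(F=K_r^r\) and
\(k=r-1\), it follows from the known upper bound for three edges on \(r+1\)
vertices; see Mubayi and Suk~\cite{MS}. We include the extension to all \(F\)
and \(k\).

\begin{theorem}\label{thm:lower}
Let \(2\le k<r\), and let \(F\) be a nonempty \(r\)-graph. There is a
\(k\)-tightly connected \(r\)-graph \(G\not\to F\) with
\(r(G,K_n^r)\le2^{O(n^{k-1}\log n)}\). Hence
\[
        f_{F,G}(n)=\Omega\left(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/(k-1)}\right).
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
Let \(\theta^*\) be the infimum of the exponents that are valid for all
\(k\)-tightly connected \(G\not\to F\). If \(v(F)=k+d\) and
\(\eta_d(k+1)>2\), our results give
\[
        \frac1{k-1}\le\theta^*\le\frac1{\eta_d(k+1)-2}.
\]
Thus \(\theta^*\) has order \(1/k\) for fixed \(d\). For \(F=K_r^r\) and
\(k=r-1\), it is determined within a factor \(e/(e-1)+o(1)\) as
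\(r\to\infty\). We do not determine \(\theta^*\) exactly. In particular, when
\(k=2\) and \(F\) is \(2\)-tightly connected, we only recover
Theorem~\ref{thm:DL}. For \(F=K_3^3\), the gap between \(1\) and \(3/2\)
discussed in~\cite{CFG} remains open.
\end{remark}

\section{Suen's inequality}

As in~\cite{CFG,DL}, we use Suen's inequality~\cite{Suen} to bound the
probability that a given set contains no copy of \(F\). Let
\((A_\alpha)_{\alpha\in\Omega}\) be finitely many events. A graph on
\(\Omega\), with adjacency \(\sim\), is a \emph{dependency graph} if any two
disjoint index sets with no edge between them index independent families of
events.

\begin{lemma}[Janson {\cite[Theorem~3]{Janson}}]\label{lem:suen}
Given a dependency graph, let
\[
        \mu=\sum_\alpha\mathbb P(A_\alpha),\qquad
        \Delta=\sum_{\{\alpha,\alpha'\}:\,\alpha\sim\alpha'}\mathbb P(A_\alpha\cap A_{\alpha'}),\qquad
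        \delta=\max_\alpha\sum_{\alpha'\sim\alpha}\mathbb P(A_{\alpha'}).
\]
The probability that no \(A_\alpha\) occurs is at most
\(\exp\bigl(-\min\{\mu^2/(8\Delta),\,\mu/(6\delta),\,\mu/2\}\bigr)\), where a
fraction with denominator zero is read as \(+\infty\).
\end{lemma}

In our setting the three terms can be estimated together.

\begin{lemma}\label{lem:kappa}
Suppose that each \(A_\alpha\) prescribes the values of a nonempty subset of a
fixed family of independent random variables, and that all \(A_\alpha\) have
the same probability \(\pi>0\). Write \(\alpha\simeq\alpha'\) if the two
subsets intersect, allowing \(\alpha=\alpha'\), and put
\[
        \kappa=\max_\alpha\frac1{|\Omega|}\sum_{\alpha'\simeq\alpha}
        \left(1+\frac{\mathbb P(A_\alpha\cap A_{\alpha'})}{\pi^2}\right).
\]
Then the probability that no \(A_\alpha\) occurs is at most
\(\exp(-1/(6\kappa))\).
\end{lemma}

\begin{proof}
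Joining distinct indices with \(\alpha\simeq\alpha'\) gives a dependency
graph. Since \(\mu=|\Omega|\pi\), we have \(\delta\le\kappa\mu\) and
\(2\Delta\le\kappa\mu^2\). The term \(\alpha'=\alpha\) shows that
\(1/\mu\le\kappa\). Now apply Lemma~\ref{lem:suen}.
\end{proof}

\section{Proof of the Main Theorem}

We keep the framework of~\cite{CFG,HN,DL}. The \(k\)-sets are colored, each
color has its own random map to \(V(F)\), and the edges are the monochromatic
\(r\)-sets that this map sends onto edges of \(F\). Dai and Lin color the
\(k\)-sets independently, which makes monochromatic \(r\)-sets rare.

We instead compute the color of a \(k\)-set from random values on its subsets.
Overlapping \(k\)-sets share these values, so they agree much more often. The
values are the symbols of a Reed--Solomon code~\cite{RS}, which lets every
\(k\)-set recover a whole color from the symbols that it contains. Random
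labels on lower-dimensional faces are also used, in a different way,
in~\cite{BHLW}.

The difficulty is that a set of \(w\) vertices has only about \(w^j\) subsets
of size \(j\), whereas the union bound needs about \(w\log n\) independent
random choices. We therefore compute a color in layers, starting from the
largest subsets. Each layer uses fresh variables for every outcome of the
earlier layers. Layer \(j\) takes about \(w^{\lambda_j}\) values.

\medskip
\noindent{\em Proof of Theorem~\ref{thm:main}.}
Let \(V(F)=[s]\). Fix a splitting \(F_1,\dots,F_m\) and an admissible vector
\(\lambda\) with \(|\lambda|=1/\theta_F^{(k)}\). Let \(w\ge2s\) be an integer,
to be chosen at the end. Implicit constants depend only on \(F\) and \(k\),
and logarithms are natural.

For \(2\le j\le k\), put \(d_j=\binom kj\). By Bertrand's postulate, there is
a prime \(p_j\ge2^s\) with
\begin{equation}\label{eq:primes}
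        p_j=\Theta\bigl(w^{\lambda_j/d_j}\bigr).
\end{equation}
Choose distinct points \(z_J\in\mathbb F_{p_j}\), one for each
\(J\in\binom{[s]}j\). Let \(\mathcal P_j\) be the set of the \(p_j^{d_j}\)
polynomials over \(\mathbb F_{p_j}\) of degree less than \(d_j\), and let
\[
        \mathcal T=\mathcal P_2\times\dots\times\mathcal P_k.
\]
For \(t=(t_2,\dots,t_k)\in\mathcal T\) and \(j\in[k]\), write
\(t_{>j}=(t_{j+1},\dots,t_k)\). Thus \(t_{>1}=t\), and \(t_{>k}\) is the empty
sequence.

Choose the following random variables uniformly and independently.
\begin{itemize}
\item A \emph{role} \(\rho(S)\in\partial_kF\) for each \(S\in\binom{[n]}k\).
\item A \emph{symbol} \(\xi_i(Y,\tau)\) for each \(i\in[m]\), \(j\in[k]\),
\(Y\in\binom{[n]}j\) and
\(\tau\in\mathcal P_{j+1}\times\dots\times\mathcal P_k\). It lies in
\(\mathbb F_{p_j}\) if \(j\ge2\), and in \([s]\) if \(j=1\).
\end{itemize}
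The symbols with \(j=1\) define maps \(\gamma_{i,t}:[n]\to[s]\) by
\(\gamma_{i,t}(v)=\xi_i(\{v\},t)\).

We now color each \(S\in\binom{[n]}k\). Let \(R=\rho(S)\), let \(i\) be the
unique index with \(R\in\partial_kF_i\), and let \(\phi:R\to S\) be the
increasing bijection. For \(j=k,k-1,\dots,2\) in turn, let \(t_j\) be the
unique member of \(\mathcal P_j\) with
\begin{equation}\label{eq:decode}
        t_j(z_J)=\xi_i\bigl(\phi(J),t_{>j}\bigr)
        \qquad\text{for all }J\in\binom Rj.
\end{equation}
This is well defined, since \(t_{>j}\) is already known and \eqref{eq:decode}
prescribes values at exactly \(d_j\) distinct points. The color of \(S\) is
\(\chi(S)=(i,t)\).

Let \(H\) be the \(r\)-graph on \([n]\) whose edges are the \(r\)-sets \(X\)
such that, for some \((i,t)\),
\[
        \chi(S)=(i,t)\ \text{ for all }S\in\binom Xk,
        \qquad\text{and}\qquad
        \gamma_{i,t}(X)\in E(F).
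\]

\begin{claim}\label{claim:hom}
Every \(k\)-tightly connected subgraph of \(H\) has a homomorphism to \(F\).
\end{claim}

\begin{proof}
Two edges with at least \(k\) common vertices contain a common \(k\)-set, so
they have the same color. Hence all edges of the subgraph have one color
\((i,t)\), and \(\gamma_{i,t}\) is a homomorphism.
\end{proof}

\begin{claim}\label{claim:prob}
There is \(c=c(F,k)>0\) such that, for every \(W\in\binom{[n]}w\),
\[
        \mathbb P\bigl(H[W]\text{ contains no copy of }F\bigr)
        \le\exp\bigl(-cw^{1+|\lambda|}\bigr).
\]
\end{claim}

These two claims imply the theorem. Indeed, for large \(n\), take
\(w=\lceil(2c^{-1}\log n)^{1/|\lambda|}\rceil\). The expected number of
\(w\)-sets spanning no copy of \(F\) is at most
\(n^w\exp(-2w\log n)<1\). So some outcome satisfies (ii), and every outcome
satisfies (i). It remains to prove the second claim.

\medskip
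\noindent{\em Proof of Claim~\ref{claim:prob}.}
Divide \(W\) into consecutive blocks \(W_1<\dots<W_s\), each of size at least
\(w/(2s)\), and let
\[
        \Omega=\mathcal T^m\times W_1\times\dots\times W_s.
\]
For \(\alpha=(t^1,\dots,t^m,x_1,\dots,x_s)\in\Omega\) and \(J\subseteq[s]\),
write \(x_J=\{x_a:a\in J\}\). Let \(A_\alpha\) be the event that
\begin{align*}
        \rho(x_R)&=R
        &&\text{for all }R\in\partial_kF,\\
        \xi_i(x_J,t^i_{>j})&=t^i_j(z_J)
        &&\text{for all }i\in[m],\ 2\le j\le k,\ J\in\partial_jF_i,\\
        \xi_i(\{x_a\},t^i)&=a
        &&\text{for all }i\in[m],\ \{a\}\in\partial_1F_i.
\end{align*}
These conditions concern distinct variables. Hence
\(\pi=\mathbb P(A_\alpha)\) is positive and does not depend on \(\alpha\).

Suppose that \(A_\alpha\) holds, and let \(R\in\partial_kF_i\). The increasing
bijection from \(R\) to \(x_R\) is \(a\mapsto x_a\). By downward induction on
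\(j\), the solution of \eqref{eq:decode} for \(S=x_R\) is \(t^i_j\), so
\(\chi(x_R)=(i,t^i)\). For each \(e\in E(F_i)\) we also have
\(\gamma_{i,t^i}(x_e)=e\), and therefore \(x_e\in E(H)\). Thus
\(a\mapsto x_a\) embeds \(F\) in \(H[W]\). By Lemma~\ref{lem:kappa}, it
suffices to prove that
\begin{equation}\label{eq:goal}
        \kappa=O\bigl(w^{-1-|\lambda|}\bigr).
\end{equation}

Fix \(\alpha\), and choose \(\alpha'=(u^1,\dots,u^m,y_1,\dots,y_s)\) uniformly
from \(\Omega\). Put
\[
        U=\{a:x_a=y_a\},\qquad
        j_i=\min\{j\in[k]:u^i_{>j}=t^i_{>j}\},\qquad
        I=\{i:e_{i,j_i}(U)>0\}.
\]
Since the blocks are disjoint, \(x_J=y_{J'}\) holds exactly when
\(J=J'\subseteq U\). The variables common to \(A_\alpha\) and \(A_{\alpha'}\)
are therefore
\begin{itemize}
\item the roles \(\rho(x_R)\) with \(R\in\partial_kF\) and \(R\subseteq U\);
\item the symbols \(\xi_i(x_J,t^i_{>h})\) with \(h\ge j_i\),
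\(J\in\partial_hF_i\) and \(J\subseteq U\).
\end{itemize}
If \(i\notin I\), then \(e_{i,h}(U)=0\) for all \(h\ge j_i\), including
\(h=k\). It follows that \(\alpha'\simeq\alpha\) if and only if
\(I\ne\emptyset\). Call \((U,I,(j_i)_{i\in I})\) the \emph{type} of
\(\alpha'\). There are \(O(1)\) types, so we may fix one with
\(I\ne\emptyset\) and bound its contribution to \(\kappa\).

For \(\alpha'\) to have this type, we need \(y_a=x_a\) for all \(a\in U\), and
\(u^i_h=t^i_h\) for all \(i\in I\) and \(h>j_i\). These conditions hold with
probability at most
\begin{equation}\label{eq:Q}
        Q=\Bigl(\frac{2s}w\Bigr)^{|U|}\prod_{i\in I}\prod_{h>j_i}p_h^{-d_h}.
\end{equation}

Call \(\alpha'\) \emph{compatible} if \(A_\alpha\) and \(A_{\alpha'}\)
prescribe the same value for each common variable. If \(\alpha'\) is not
compatible, the two events are disjoint. Consider \(i\in I\) with
\(j=j_i\ge2\). The polynomials \(u^i_j\) and \(t^i_j\) are distinct, by the
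minimality of \(j_i\). Compatibility requires them to agree at \(e_{i,j}(U)\)
specified points \(z_J\). This is impossible if \(e_{i,j}(U)\ge d_j\).
Otherwise, a uniformly random member of \(\mathcal P_j\) agrees with \(t^i_j\)
at those points with probability \(p_j^{-e_{i,j}(U)}\). The coordinates
\(u^i_{j_i}\) are independent of each other and of the coordinates used in
\eqref{eq:Q}. Hence
\begin{equation}\label{eq:compatible}
        \mathbb P(\alpha'\text{ has this type and is compatible})
        \le Q\prod_{i\in I,\ j_i\ge2}p_{j_i}^{-e_{i,j_i}(U)}.
\end{equation}

For compatible \(\alpha'\), the ratio
\(\mathbb P(A_\alpha\cap A_{\alpha'})/\pi^2\) equals the product of the sizes
of the ranges of the common variables. The roles and the symbols on single
vertices contribute a bounded factor, so
\begin{equation}\label{eq:ratio}
        \frac{\mathbb P(A_\alpha\cap A_{\alpha'})}{\pi^2}
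        =O\Bigl(\prod_{i\in I}\ \prod_{h\ge\max\{j_i,2\}}p_h^{e_{i,h}(U)}\Bigr).
\end{equation}
When we multiply \eqref{eq:compatible} by \eqref{eq:ratio}, the factors with
\(h=j_i\) cancel. The summand \(1\) in the definition of \(\kappa\)
contributes at most \(Q\). So the total contribution of this type is
\[
        O\Bigl(Q\prod_{i\in I}\prod_{h>j_i}p_h^{e_{i,h}(U)}\Bigr)
        =O\Bigl(w^{-|U|}\prod_{i\in I}\prod_{h>j_i}p_h^{e_{i,h}(U)-d_h}\Bigr).
\]
By \eqref{eq:primes}, this is \(O(w^{\sigma})\), where
\[
        \sigma=-|U|+\sum_{i\in I}\sum_{h>j_i}
        \lambda_h\Bigl(\frac{e_{i,h}(U)}{d_h}-1\Bigr).
\]
The admissibility condition \eqref{eq:adm} says exactly that
\(\sigma\le-1-|\lambda|\). This proves \eqref{eq:goal}, and with it
Claim~\ref{claim:prob} and Theorem~\ref{thm:main}.
\hfill\(\Box\)

\section{Proof of the Lower Bound}

We use the greedy method of Erd\H{o}s and Rado~\cite{ER52} with a density
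threshold, as in~\cite{CFS,MS}. This finds a homomorphic image of \(G\). A
standard supersaturation argument, used for Ramsey numbers in~\cite{MR}, then
gives a copy of \(G\).

\medskip
\noindent{\em Proof of Theorem~\ref{thm:lower}.}
Let \(b=v(F)+1\). Take pairwise disjoint sets \(Z\), \(T_1,\dots,T_{b-1}\) and
\(\{v_1,\dots,v_b\}\), with \(|Z|=k-1\) and \(|T_i|=r-k-1\). Let \(G\) have
the edges
\[
        Z\cup T_i\cup\{v_i,v_j\}\qquad(1\le i<j\le b).
\]
Two edges containing the same \(v_i\) share at least \(k\) vertices, so \(G\)
is \(k\)-tightly connected. A homomorphism from \(G\) must be injective on
\(\{v_1,\dots,v_b\}\), so \(G\not\to F\). Let \(\mathcal G\) be the finite
family of \(r\)-graphs defined in the same way, except that the sets \(T_i\)
may intersect one another. Every member of \(\mathcal G\) is a homomorphic
image of \(G\).

\begin{claim}\label{claim:greedy}
Let \(q\ge2\) and \(M=2(2q^r)^{q+bq^{k-1}}\). Every \(r\)-graph on \(M\)
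vertices contains an independent set of size \(q\) or a member of
\(\mathcal G\).
\end{claim}

\begin{proof}
We maintain disjoint sets \(A\) and \(B\) such that \(A\cup\{y\}\) is
independent for every \(y\in B\). Initially \(A\) is empty and \(B\) is the
whole vertex set. In each step, remove a vertex \(v\) from \(B\). For each
\(T\in\binom A{r-2}\), let \(N_T\) be the set of \(y\in B\) for which
\(T\cup\{v,y\}\) is an edge.
\begin{itemize}
\item If \(|N_T|\le q^{-r}|B|\) for all \(T\), add \(v\) to \(A\) and delete
all the sets \(N_T\) from \(B\).
\item Otherwise, choose \(T\) with \(|N_T|>q^{-r}|B|\), record the pair
\((T,v)\), and replace \(B\) by \(N_T\).
\end{itemize}
Both cases preserve the invariant. Stop when \(|A|=q\), or when some
\((k-1)\)-set \(Z\) is contained in the set \(T\) of \(b\) different records.

Each recorded \(T\) contains a \((k-1)\)-subset of \(A\), since
\(r-2\ge k-1\). Hence there are at most \(q+bq^{k-1}\) steps. While
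\(|B|\ge2\), a step divides \(|B|\) by at most \(2q^r\). So the process stops
before \(B\) is exhausted.

If \(|A|=q\), we are done. Otherwise, let
\((Z\cup T_1,v_1),\dots,(Z\cup T_b,v_b)\) be the \(b\) records in the order in
which they were made, with each \(T_i\) disjoint from \(Z\). The vertices
\(v_i\) are distinct and lie outside \(A\), and \(Z\cup T_i\cup\{v_i,v_j\}\)
is an edge whenever \(i<j\). These edges form a member of \(\mathcal G\).
\end{proof}

Now let \(q\) be large, and let \(H\) be an \(r\)-graph on \(N=M^D\) vertices
with no independent set of size \(q\), where \(D\) is a large integer depending
only on \(G\). By Claim~\ref{claim:greedy}, every \(M\)-set contains a member
of \(\mathcal G\). A given \(h\)-set lies in at most a fraction \((M/N)^h\) of
the \(M\)-sets. Hence some \(G'\in\mathcal G\), on \(h\) vertices say, has
\(\Omega((N/M)^h)\) copies in \(H\).

Assign the vertices of \(H\) at random to \(h\) classes indexed by \(V(G')\).
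For some outcome, \(\Omega(N^{h-h/D})\) copies of \(G'\) have each vertex in
its own class. Their vertex sets form an \(h\)-partite \(h\)-graph.

By a theorem of Erd\H{o}s~\cite{Erdos}, there is \(\varepsilon>0\) such that
every sufficiently large \(N\)-vertex \(h\)-graph with at least
\(N^{h-\varepsilon}\) edges contains a complete \(h\)-partite \(h\)-graph with
parts of size \(v(G)\). For large \(D\) this applies to our \(h\)-graph, and
the parts must lie in the \(h\) classes, one in each. So \(H\) contains the
\(v(G)\)-fold blowup of \(G'\), and hence a copy of \(G\). Therefore
\[
        r(G,K_q^r)\le M^D=2^{O(q^{k-1}\log q)}.
\]
Independent sets are \(F\)-free, so the bound on \(f_{F,G}(n)\) follows.
\hfill\(\Box\)

\end{document}
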